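\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title[Analytic torsion under degenerations]
{A short proof of the asymptotic expansion of analytic torsion for twisted canonical bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshikawa determined the singularity, along a degeneration of projective manifolds, of the equivariant analytic torsion of the canonical bundle twisted by a Nakano semi-positive vector bundle. We give a short proof of his theorem. Two direct estimates for Dolbeault representatives reduce the $L^2$-metrics on all higher direct images to integrals of holomorphic top forms with values in a fixed Hermitian vector bundle. The Quillen metric is read off from one equation of currents. We also give a local formula for the leading coefficient in the equivariant case.
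\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi\colon\cX\to C$ be a surjective holomorphic map with connected fibers, where $\cX$ is a connected projective manifold of dimension $n+1$ and $C$ is a compact Riemann surface. Suppose that a compact Lie group $G$ acts holomorphically on $\cX$ and preserves every fiber. Fix an invariant K\"ahler form $\omega$, and an equivariant holomorphic vector bundle $\xi$ with an invariant Hermitian metric. Let $(S,s)$ be a coordinate disc in $C$ whose only critical value is $0$. Put $X=\pi^{-1}(S)$ and $X_s=\pi^{-1}(s)$, and let $\Sigma\subset X_0$ be the critical locus. We assume that $\xi$ is Nakano semi-positive on $X$. Our subject is the behavior, as $s\to0$, of the equivariant analytic torsion $\tau_G(X_s,K_{X_s}(\xi))(g)$, $g\in G$.

The leading coefficient has two parts. For the first, write the fixed locus of $g$ as $X^g=X^g_H\amalg X^g_V$, where $X_V^g$ is the union of the components lying in $X_0$. Choose a smooth modification $Z\to X^g_H$, biholomorphic off $X_0$, on which the partial derivatives of $\pi$ generate an invertible ideal $H=\cO_Z(-D)$. Thus $Z$ resolves the Gauss map of $\pi$ along $X^g_H$, and $H$ is the pull-back of the tautological quotient line bundle. Set
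$$
\alpha(g)=\int_D\frac{\Td(H^\vee)^{-1}-1}{c_1(H^\vee)}\Td_g(TX)\ch_g(K_X(\xi))-\int_{X^g_V}\Td_g(TX)\ch_g(K_X(\xi)).
$$

For the second, fix a semi-stable reduction \cite{KKMS}. It consists of a map of discs $\mu\colon T\to S$, $\mu(t)=t^d$, and a projective resolution $\rho\colon Y\to X\times_ST$, biholomorphic over $t\ne0$, such that the fiber $Y_0$ of $f\colon Y\to T$ is a reduced normal crossing divisor. Let $F\colon Y\to X$ be the projection. The sheaves
$$
\cE^q=R^q\pi_*K_{X/S}(\xi),\qquad \cF^q=R^qf_*K_{Y/T}(F^*\xi)
$$
are locally free, and $\cF^q$ is a $G$-stable subsheaf of $\mu^*\cE^q$ (see Section~\ref{s:est}). For an irreducible representation $W$ of $G$ with character $\chi_W$, a subscript $W$ denotes the isotypic component. Set $h^q_W=\operatorname{rk}\cE^q_W$ and
$$
\delta^q_W=\frac1d\dim_{\mathbf C}(\mu^*\cE^q_W/\cF^q_W)_0,\qquad
\kappa_g=\alpha(g)+\sum_{q,W}(-1)^q\frac{\chi_W(g)}{\dim W}\,\delta^q_W .
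$$
Write $L=\log|s|^{-2}$. The following is the main theorem of Yoshikawa \cite[Th.\,0.1]{Y26}. Remark~\ref{r:statement} explains two small corrections to its printed form.

\begin{theorem}\label{t:main}
For $g\in G$ and small $s\neq0$,
\begin{align*}
\log\tau_G(X_s,K_{X_s}(\xi))(g)
={}&\kappa_g\log|s|^2+\phi_g(s)+\sum_{i\in I}\sum_{m=0}^n|s|^{2r_i}L^m\phi_{i,m,g}(s)\\
&-\sum_{q,W}(-1)^q\frac{\chi_W(g)}{\dim W}\log P^q_W(s).
\end{align*}
Here $\{r_i\}_{i\in I}\subset\mathbf Q\cap(0,1]$ is finite, the functions $\phi_g$, $\phi_{i,m,g}$ are smooth on $S$, and
\begin{equation}\label{e:P}
P^q_W(s)=\sum_{k=0}^{nh^q_W}\sum_{j=0}^{d-1}|s|^{2j/d}\,\psi^q_{j,k,W}(s)\,L^k>0
\end{equation}
with real $\psi^q_{j,k,W}\in C^\infty(S)$. The numbers $a^q_{k,W}=\psi^q_{0,k,W}(0)$, $0\le k\le nh^q_W$, are not all zero, and $P^q_W=1$ if $h^q_W=0$. Let $\varrho^q_W$ be the largest $k$ with $a^q_{k,W}\neq0$, and put $\varrho_g=\sum_{q,W}(-1)^q\chi_W(g)\varrho^q_W/\dim W$. Then, for some $\gamma_g\in\mathbf C$,
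$$
\log\tau_G(X_s,K_{X_s}(\xi))(g)=\kappa_g\log|s|^2-\varrho_g\log L+\gamma_g+O(1/L).
$$
For $g=1$ one has $\kappa_1\in\mathbf Q$, $\varrho_1\in\mathbf Z$ and $\gamma_1\in\mathbf R$.
\end{theorem}

The functions $P^q_W$ come from the $L^2$-metrics. On the way we reprove their structure theorem \cite[Th.\,0.4]{Y26}.

\begin{theorem}\label{t:L2}
{\rm(1)} Near $t=0$, the Gram matrix of a frame of $\cF^q_W$ has the form $\sum_{m=0}^nA_m(t)(\log|t|^{-2})^m$ with $A_m$ smooth on $T$. It is bounded below by a positive multiple of the identity.

{\rm(2)} The Gram determinant of a frame of $\cE^q_W$ equals $|s|^{-2\delta^q_W}P^q_W(s)$, with $P^q_W$ as in Theorem~\ref{t:main}.

{\rm(3)} There are a frame $\{e_i\}$ of $\cE^q_W$ and integers $0\le\epsilon_i<d$ such that $\{t^{\epsilon_i}\mu^*e_i\}$ is a frame of $\cF^q_W$.
\end{theorem}

The proof in \cite{Y26}, which repairs the earlier one in \cite{Y10}, represents cohomology classes on $Y$ by forms that are harmonic for a degenerate K\"ahler form. This requires an auxiliary model dominating $Y$ and an approximation by K\"ahler forms. The lower bound comes from the non-vanishing lemmas of Mourougane--Takayama \cite{MT09} and a comparison of two metrics, and the expansion comes from Takayama \cite{Ta22}. We replace these steps by the following observations.
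\begin{itemize}
\item[(i)] A \v Cech--Dolbeault representative built from a partition of unity on $X$ shows that sections of $\cF^q$ are square integrable over $T$.
\item[(ii)] Any smooth Dolbeault representative shows that sections of the dual of $\cF^q$ are bounded. This is the lower bound.
\item[(iii)] Harmonic $(n,q)$-forms on the regular fibers are holomorphic $n$-forms with values in $\Lambda^qTX\otimes\xi$. The metric of this bundle does not degenerate on $Y$. So by (i) they extend across $Y_0$, by Riemann's theorem.
\end{itemize}
The link between extension and square integrability goes back, for $q=0$, to Fujita \cite{Fu78} and Kawamata \cite{Ka81}. For related results on higher direct images, see Zhao \cite{Zh23} and Qing--Zhou--Zhu \cite{QZZ}.

For the Quillen metric we keep the method of Bismut \cite{B97} and Yoshikawa \cite{Y07,Y26}, which applies the immersion formula to $X_s\subset\cX$ and resolves the Gauss map. We shorten it in three ways. Passing to $\xi^\vee$ removes the anomaly computation for the singular metric of $K_{X/S}$. A twist from $C$ removes all jumps of cohomology. Finally, we compute $dd^c$ of the whole formula at once, as \cite[Lemma 4.1]{Y07} does for a single term. One lemma on monomial maps, proved below, then gives the expansions of both metrics.

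The results that we take from the literature are Bismut's immersion formula (Theorem~\ref{t:Bismut}), the facts (A)--(C) of Section~\ref{s:direct}, and standard tools such as resolution of singularities, Bott--Chern classes and the smoothness of torsion in regular families.

Section~\ref{s:pre} contains the preliminaries. Section~\ref{s:Q} treats Quillen metrics, Section~\ref{s:L2} proves Theorem~\ref{t:L2}, and Section~\ref{s:main} proves Theorem~\ref{t:main}. Section~\ref{s:lead} is a complement. It gives a local formula for $\kappa_g$ and recovers the two formulas for $\kappa_1$ in \cite{Y26}.

\medskip
\noindent{\bf Notation.} Discs are shrunk without comment, and $S^o$, $T^o$ are the punctured discs. Pull-backs of bundles and forms are often omitted. We normalize $dd^c\log|s|^2=\delta_0$. The sign $\equiv$ means equality modulo functions that are smooth at $0$. We put
$$
\cB=C^\infty(S)+\sum_{r\in\mathbf Q\cap(0,1]}\ \sum_{m=0}^n|s|^{2r}L^m\,C^\infty(S)\qquad\text{(finite sums)}.
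$$
For forms $u,u'$ with values in a Hermitian bundle, $\{u,u'\}$ is $u\wedge\overline{u'}$ contracted with the metric.

\section{Preliminaries}\label{s:pre}

\subsection{Equivariant analytic torsion}
Let $E$ be an equivariant Hermitian holomorphic bundle on a compact K\"ahler $G$-manifold $M$ of dimension $n$. Let $E^q_\lambda$ be the $\lambda$-eigenspace of the Dolbeault Laplacian on $E$-valued $(0,q)$-forms. Following \cite{B95}, put
$$
\log\tau_G(M,E)(g)=-\zeta'(0),\qquad \zeta(z)=\sum_q(-1)^qq\sum_{\lambda>0}\lambda^{-z}\Tr(g|E^q_\lambda).
$$
The conjugate-linear Hodge star maps $K_M(E)^q_\lambda$ equivariantly onto $(E^\vee)^{n-q}_\lambda$. Also $\sum_q(-1)^q\Tr(g|E^q_\lambda)=0$ for $\lambda>0$. Hence
\begin{equation}\label{e:serre}
\log\tau_G(M,K_M(E))(g)=(-1)^{n+1}\log\tau_G(M,E^\vee)(g^{-1}).
\end{equation}

\subsection{Direct images}\label{s:direct}
Let $p\colon M\to\Delta$ be a proper surjective holomorphic map from a K\"ahler manifold $(M,\omega)$ of dimension $n+1$ to a disc. Let $E$ be Nakano semi-positive. The $L^2$-norm of a cohomology class on a regular fiber is the norm of its harmonic representative, which is the least norm of any representative.

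(A) The sheaves $R^qp_*K_{M/\Delta}(E)$ are torsion free \cite[Th.\,6.5]{Tk95}, hence locally free. By relative duality \cite{RRV}, $R^{n-q}p_*E^\vee$ is the dual bundle. Being locally free in all degrees, these sheaves commute with base change. On a regular fiber the pairing is Serre duality, which is an isometry up to a universal constant.

(B) Suppose that $p$ is a submersion, and let $e$ be a holomorphic section of $R^qp_*K_{M/\Delta}(E)$. There is a unique holomorphic section $v$ of $\Omega^{n-q}_{M/\Delta}\otimes E$ such that $\omega^q\wedge v$ is, on each fiber, the harmonic representative of $e$. See \cite[Th.\,5.2]{Tk95} and \cite[Sect.\,4.2]{MT08}.

(C) If $\rho\colon Y\to Y'$ is a projective resolution of a reduced complex space, then $R^j\rho_*K_Y=0$ for $j>0$. This is Grauert--Riemenschneider vanishing; see \cite[Th.\,6.9]{Tk95}.

\subsection{Fiber integrals}
Let $p\colon Z\to S$ be a proper holomorphic function on a manifold of dimension at most $n+1$. Assume that $p$ is a submersion over $S^o$ and is constant on no component. Let $\Omega$ be a smooth form of top degree on $Z$, and write $p_*\Omega=u\,i\,ds\wedge d\bar s$. The next lemma is classical \cite{Ba82}, as is its proof by the Mellin transform (cf.\ \cite{BM93}). We include the proof because the exact exponents matter.

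\begin{lemma}\label{l:fiber}
Near $0$, the function $u$ is a finite sum of terms $|s|^{2r-2}L^m\phi(s)$ with $r\in\mathbf Q\cap(0,1]$, $0\le m\le n$ and $\phi$ smooth. If $p^{-1}(0)$ is a reduced normal crossing divisor, only $r=1$ occurs.
\end{lemma}

\begin{proof}
After a log resolution and a partition of unity, we may assume that $p=z_0^{e_0}\cdots z_k^{e_k}$ with $k\le n$ and $e_i\geq1$, and that $\Omega=\varphi\,dV$ with $\varphi\in C_c^\infty$. In the reduced normal crossing case no resolution is needed and all $e_i=1$.

For $a,b\in\mathbf C$ with $\ell=a-b\in\mathbf Z$, put $w=a+b$. For $\Rea w\ge0$ set
$$
M(a,b)=\int p^a\bar p^{\,b}\varphi\,dV=\int s^a\bar s^{\,b}u\,i\,ds\wedge d\bar s .
$$
Let $\partial^{Ne}=\prod_i\partial_{z_i}^{Ne_i}$. Integration by parts gives
$$
M(a,b)\prod_{i=0}^k\prod_{j=1}^{Ne_i}(e_ia+j)=\pm\int p^{a+N}\bar p^{\,b}\,(\partial^{Ne}\varphi)\,dV,
$$
and there is a conjugate identity for $b$. The right side is holomorphic in $w$ for $\Rea w>-N$. It is bounded on $-N\le\Rea w\le1$, uniformly in $\ell$. Hence $M$ is meromorphic in $w$, with poles of order at most $k+1$. It decreases rapidly in $(\operatorname{Im}w,\ell)$ on vertical strips. At a pole, both $-a$ and $-b$ lie in $\bigcup_ie_i^{-1}\mathbf Z_{>0}$. So $(-a,-b)=(r+j,r+j')$ with integers $j,j'\ge0$ and $r\in(0,1]\cap\bigcup_ie_i^{-1}\mathbf Z$.

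Fourier inversion in $(\log|s|,\arg s)$ gives
$$
|s|^2u(s)=\frac1{8\pi^2i}\sum_{\ell\in\mathbf Z}\int_{\Rea w=1}M(a,b)\,s^{-a}\bar s^{\,-b}\,dw .
$$
Move the contour to $\Rea w=-c$, with $c$ large and irrational. The residues are finitely many terms $|s|^{2r}s^j\bar s^{\,j'}L^m$ with $m\le k$. The remainder is $O(|s|^c)$, and so are all its derivatives by $s\partial_s$ and $\bar s\partial_{\bar s}$. For each $(r,m)$, Borel's lemma provides a smooth $\phi$ whose Taylor coefficients are the coefficients so obtained. The difference between $u$ and the resulting sum is flat at $0$, and we absorb it into the term $r=1$, $m=0$.
\end{proof}

\begin{lemma}\label{l:potential}
If $v\in L^1_{\rm loc}(S)$ and $dd^cv=c\,\delta_0+p_*\Omega$, then $v-c\log|s|^2\in\cB$.
\end{lemma}

\begin{proof}
For $a,b>0$ with $a-b\in\mathbf Z$, the function $\partial_s\partial_{\bar s}(s^a\bar s^{\,b}L^m)$ is $s^{a-1}\bar s^{\,b-1}$ times a polynomial in $L$ with leading term $ab\,L^m$. So we can integrate the expansion of Lemma~\ref{l:fiber} term by term without raising the power of $L$. Borel's lemma gives $v_0\in\cB$ such that $dd^cv_0-p_*\Omega$, computed on $S^o$, is flat at $0$. Since $v_0$ is bounded and $|dv_0|=o(1/|s|)$, the current $dd^cv_0$ has no mass at $0$. Thus $dd^c(v-c\log|s|^2-v_0)$ is smooth, and elliptic regularity completes the proof.
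\end{proof}

\section{The singularity of the Quillen metrics}\label{s:Q}

Let $\cE$ be a holomorphic $G$-bundle on $S$ with an invariant metric over $S^o$. Choose a frame over $S$ of each $\cE_W$, let $H_W$ be its Gram matrix, and put
$$
\ell_g(\cE)=\sum_W\frac{\chi_W(g)}{\dim W}\log\det H_W .
$$
This is well defined modulo $\equiv$. Let $E$ be an equivariant Hermitian holomorphic bundle on $\cX$ such that all $R^j\pi_*E$ are locally free on $S$. By definition, the logarithm of the squared equivariant Quillen norm of a frame of the determinant of cohomology is
$$
Q_g(E)=\log\tau_G(X_s,E)(g)+\sum_j(-1)^j\ell_g(R^j\pi_*E).
$$
Put $\Phi=\Td_g(T\cX)\ch_g(E)$, a closed form on $\cX^g$.

\subsection{The immersion formula}
Let $s\in S^o$. Give $\cO(X_s)=\pi^*\cO_C(s)$ a metric pulled back from $C$, and let $1_s$ be its canonical section. The normal bundle $N=\cO(X_s)|_{X_s}$ is then flat. Let $\widetilde{\Td}_g(s)$ be the Bott--Chern class of $0\to TX_s\to T\cX\to N\to0$ on $X^g_s$, normalized by $dd^c\widetilde{\Td}_g(s)=\Td_g(TX_s)-\Td_g(T\cX)$. Write $\lambda_G$ for the equivariant determinant of cohomology, with $H^0$ counted positively. The sequence $0\to E(-X_s)\to E\to E|_{X_s}\to0$ defines a canonical element
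$$
\sigma_s\in\lambda_G(E(-X_s))\otimes\lambda_G(E)^{-1}\otimes\lambda_G(E|_{X_s}).
$$
We need the following case of \cite[Th.\,0.1]{B95}, in which the Bott--Chern current of the divisor is evaluated by \cite[Ths.\,3.15, 3.17]{BGS90}.

\begin{theorem}[Bismut]\label{t:Bismut}
There is a topological constant $C(g)$, independent of $s$, such that
$$
\log\|\sigma_s\|^2_Q(g)=-\int_{\cX^g}\Phi\,\Td(\cO(X_s))^{-1}\log\|1_s\|^2-\int_{X^g_s}\widetilde{\Td}_g(s)\ch_g(E)+C(g).
$$
\end{theorem}

\subsection{An equation of currents}

\begin{proposition}\label{p:Q}
One has $Q_g(E)-\mathfrak a_g(E)\log|s|^2\in\cB$, where
$$
\mathfrak a_g(E)=\int_D\frac{1-\Td(H)^{-1}}{c_1(H)}\,\Phi-\int_{X^g_V}\Phi .
$$
\end{proposition}

\begin{proof}
{\em (Step 1)} Twist $E$ by the pull-back of a line bundle of large degree on $C$ that is isometrically trivial on $S$. This changes nothing over $S$. We may then assume that $R^j\pi_*E$ and $R^j\pi_*E\otimes\cO_C(-s)$ have no $H^1$, for all $j$ and all $s\in S$. By the Leray spectral sequence and local freeness, the sequences
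$$
0\to H^j(\cX,E(-X_s))\to H^j(\cX,E)\to H^j(X_s,E)\to0
$$
are exact for all $s\in S$, including $s=0$. They form exact sequences of holomorphic $G$-bundles on $S$.

Take $\chi\in C_c^\infty(S)$ equal to $1$ near $0$, and define the metric of $\cO_C(s)$ by $\log\|1_s\|^2(x)=\chi(x)\log|x-s|^2$. The Hermitian bundles $E(-X_s)$ on the fixed manifold $\cX$ form a smooth family near $s=0$, with cohomology of constant dimension. Their torsions and $L^2$-metrics are therefore smooth at $0$ \cite{BGS88,Ma00}. Hence $\log\|\sigma_s\|^2_Q(g)\equiv Q_g(E)$.

For small $s$, the Chern form of $\cO_C(s)$ is supported in $\operatorname{supp}d\chi$, where $\log\|1_s\|^2$ is smooth in $s$. So Theorem~\ref{t:Bismut} gives $Q_g(E)\equiv-I_1-I_2$, where
$$
I_1(s)=\int_{X^g}\Phi\cdot(\chi\circ\pi)\log|\pi-s|^2,\qquad I_2(s)=\int_{X^g_s}\widetilde{\Td}_g(s)\ch_g(E).
$$

{\em (Step 2)} Let $p\colon Z\to S$ be the projection. It is a submersion over $S^o$, because $d\pi$ is $g$-invariant and so does not vanish on $TX^g$ outside $\Sigma$. The function $I_1$ is a logarithmic potential. Near $0$ it satisfies
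\begin{equation}\label{e:I1}
dd^cI_1=p_*\Phi+\Bigl(\int_{X^g_V}\Phi\Bigr)\delta_0 .
\end{equation}

On $Z$, the differential $d\pi$ defines an exact sequence $0\to U\to TX\to H\to0$ of vector bundles, and $g$ acts trivially on $H$. Give $U$ and $H$ the metrics induced by $\omega$. Let $B$ be a smooth Bott--Chern form of this sequence on $Z$, so that
$$
dd^cB=\Td_g(U)\Td(H)-\Td_g(TX).
$$
Put $\varphi=\log\|d\pi\|^2$. The Poincar\'e--Lelong formula reads $dd^c\varphi=c_1(H)+\delta_D$. Over $s\ne0$ the sequence is that of Theorem~\ref{t:Bismut}, except that the metric of $H$ is $e^{-\varphi}$ times the flat metric of $N$. The rule for changing a metric in a Bott--Chern class (\cite[Sects.\,1.2, 1.3]{GS90}, \cite[Th.\,3.4]{KR01}) gives
$$
I_2=p_*\bigl(B\ch_g(E)+\varphi\,\Psi\bigr),\qquad \Psi=\Td_g(U)\frac{1-\Td(H)}{c_1(H)}\ch_g(E).
$$
The integrand is locally integrable on $Z$, and $\Psi$ is smooth and closed. Since $D$ lies over $0$, we obtain
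\begin{equation}\label{e:I2}
dd^cI_2=p_*\bigl(\Td_g(U)\ch_g(E)-\Phi\bigr)+\Bigl(\int_D\Psi\Bigr)\delta_0 .
\end{equation}
In cohomology $\Td_g(U)=\Td_g(TX)\Td(H)^{-1}$. Adding \eqref{e:I1} and \eqref{e:I2} therefore yields
$$
dd^c(-I_1-I_2)=\mathfrak a_g(E)\,\delta_0-p_*\bigl(\Td_g(U)\ch_g(E)\bigr).
$$
The last form is smooth on $Z$, so Lemma~\ref{l:potential} applies.
\end{proof}

\begin{corollary}\label{c:Q}
One has
$$
\log\tau_G(X_s,K_{X_s}(\xi))(g)+\sum_q(-1)^q\ell_g(\cE^q)-\alpha(g)\log|s|^2\in\cB .
$$
\end{corollary}

\begin{proof}
By (A), Proposition~\ref{p:Q} applies to $E=\xi^\vee$, and $\ell_{g^{-1}}(R^{n-q}\pi_*\xi^\vee)\equiv-\ell_g(\cE^q)$. By \eqref{e:serre}, the first two terms above are $\equiv(-1)^{n+1}Q_{g^{-1}}(\xi^\vee)$.

It remains to see that $\alpha(g)=(-1)^{n+1}\mathfrak a_{g^{-1}}(\xi^\vee)$. Let $*$ multiply $H^{2k}$ by $(-1)^k$. On a component of $X^g$ of codimension $c$, a computation with Chern roots gives
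$$
\Td_g(TX)\ch_g(K_X(\xi))=(-1)^c\bigl(\Td_{g^{-1}}(TX)\ch_{g^{-1}}(\xi^\vee)\bigr)^*.
$$
A vertical component has dimension $n+1-c$, so it contributes the sign $(-1)^{n+1}$. Over a horizontal component, $D$ has dimension $n-c$ and
$$
\frac{\Td(H^\vee)^{-1}-1}{c_1(H^\vee)}=-\Bigl(\frac{1-\Td(H)^{-1}}{c_1(H)}\Bigr)^*,
$$
which gives the same sign.
\end{proof}

\section{The singularity of the $L^2$-metrics}\label{s:L2}

Fix $q$ and write $\cE=\cE^q$, $\cF=\cF^q$. Since $f$ is projective, $Y$ is K\"ahler, and (A) applies to $f$ and $F^*\xi$. Over $T^o$ we identify $Y_t$ with $X_{\mu(t)}$ and $\cF$ with $\mu^*\cE$. All norms $\|\cdot\|_t$ are taken with respect to $\omega|_{X_{\mu(t)}}$ and the metric of $\xi$.

\subsection{Two estimates}\label{s:est}

\begin{lemma}\label{l:upper}
If $e$ is a section of $\cF$, then $\|e\|_t^2$ is integrable near $t=0$.
\end{lemma}

\begin{proof}
View $e\otimes dt$ as a class in $H^q(Y,K_Y(F^*\xi))$. The map $F$ is $\rho$ followed by a finite map, so $R^jF_*K_Y=0$ for $j>0$ by (C). Hence, if $\{U_i\}$ is a locally finite Stein cover of $X$, then $\{F^{-1}U_i\}$ is a Leray cover for $K_Y(F^*\xi)$. Represent the class by a cocycle $(c_{i_0\dots i_q})$ for this cover. Let $\{\chi_i\}$ be a partition of unity on $X$ with $\chi_i\in C_c^\infty(U_i)$. Up to sign, a Dolbeault representative is
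$$
\sum c_{i_0\dots i_q}\wedge F^*\bigl(\chi_{i_0}\,\bar\partial\chi_{i_1}\wedge\dots\wedge\bar\partial\chi_{i_q}\bigr).
$$
The forms in parentheses are smooth on $X$, so their restrictions to the fibers have bounded $\omega$-norm. The $L^2$-norm of the $\xi$-valued $n$-form $c_{i_0\dots i_q}/dt$ on a subset of $Y_t$ does not depend on the metric of $Y_t$. By Fubini's theorem, the integral of $\|e\|^2_t$ near $0$ is therefore at most a constant times a finite sum of integrals of $i^{(n+1)^2}\{c_{i_0\dots i_q},c_{i_0\dots i_q}\}$ over compact subsets of $F^{-1}(U_{i_0}\cap\dots\cap U_{i_q})$. These are finite.
\end{proof}

\begin{lemma}\label{l:lower}
If $\{e_i\}$ is a frame of $\cF$, there is $c>0$ such that $\|\sum a_ie_i\|_t\ge c\max|a_i|$ for all $a_i\in\mathbf C$ and small $t\neq0$.
\end{lemma}

\begin{proof}
By (A), it suffices to show that every section $\eta$ of $\cF^\vee=R^{n-q}f_*F^*\xi^\vee$ has bounded norm. Represent $\eta$ by a smooth $(0,n-q)$-form $\theta$ on $Y$. Forms of type $(0,n-q)$ are primitive, so
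$$
\|\eta\|_t^2\le\|\theta|_{Y_t}\|^2_{L^2}=C_{n,q}\Bigl|\int_{Y_t}\{\theta,\theta\}\wedge F^*\omega^q\Bigr| .
$$
The integrand is a smooth $(n,n)$-form on $Y$. Its integral is thus bounded by a constant times the volume of $Y_t$ for a K\"ahler metric on $Y$, and this volume does not depend on $t$.
\end{proof}

By the two lemmas and Riemann's extension theorem, $\cF$ consists exactly of the holomorphic sections over $T^o$ whose norm is square integrable near $0$. It is therefore stable under $G$, under the isotypic projectors, and under the deck group of $\mu$. Moreover $\cF\subset\mu^*\cE$, the inclusion being the transpose of $F^*\colon\mu^*R^{n-q}\pi_*\xi^\vee\to R^{n-q}f_*F^*\xi^\vee$. It extends the identity over $T^o$, so it is the inclusion of \cite{MT09} used in \cite{Y26}.

\subsection{Proof of Theorem~\ref{t:L2}}
(1) Let $V=\Lambda^qTX\otimes\xi$, a Hermitian holomorphic vector bundle on all of $X$. On a regular fiber, contraction gives an isometric embedding
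$$
\Omega^{n-q}_{X_s}\otimes\xi\cong K_{X_s}\otimes\Lambda^qTX_s\otimes\xi\subset K_{X_s}\otimes V .
$$
Let $e$ be a section of $\cF$, and let $v$ be the relative form given by (B) over $T^o$. Through this embedding, $u=v\otimes dt$ is a holomorphic section of $K_Y\otimes F^*V$ on $Y\setminus Y_0$. Since $|\omega^q\wedge v|=q!\,|v|$ on each fiber, two sections $e,e'$ satisfy
\begin{equation}\label{e:gram}
(e,e')_t\;i\,dt\wedge d\bar t=C'_{n,q}\,f_*\bigl(i^{(n+1)^2}\{u,u'\}\bigr)
\end{equation}
with a constant $C'_{n,q}>0$. By Lemma~\ref{l:upper}, $u$ is square integrable near $Y_0$. The metric of $F^*V$ is smooth and positive definite on $Y$, so $u$ extends holomorphically across $Y_0$. Hence $\{u,u'\}$ is a smooth top form on $Y$, and Lemma~\ref{l:fiber} applied to \eqref{e:gram} gives the expansion. The lower bound is Lemma~\ref{l:lower}.

(2) Take frames of $\cE_W$ and $\cF_W$, with Gram matrices $H_W(s)$ and $\widetilde H_W(t)$. The determinant of the inclusion $\cF_W\subset\mu^*\cE_W$ is $t^{d\delta^q_W}$ times a unit. So by (1), with $s=t^d$,
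$$
P^q_W(s):=|s|^{2\delta^q_W}\det H_W(s)=|\text{unit}|^2\det\widetilde H_W(t)=\sum_{k=0}^{nh^q_W}b_k(t)L^k
$$
with $b_k\in C^\infty(T)$. This function is bounded below by a positive constant, so the $b_k(0)$ are not all zero. It is real and invariant under the deck group. Taking real parts and averaging, we may assume the same of each $b_k$.

We descend to $S$ as in \cite[Sect.\,4.6]{Y26}. The Taylor series of $b_k$ contains only monomials $t^a\bar t^{\,b}$ with $a-b\in d\mathbf Z$. Each of these is $|t|^{2j}$, with $0\le j<d$, times a monomial in $s,\bar s$. By Borel's lemma, $b_k=\sum_{j<d}|s|^{2j/d}\psi_{j,k}(s)$ up to a flat invariant function of $t$, with $\psi_{j,k}$ real and smooth. A flat invariant function of $t$ is a flat function of $s$, and we add it to $\psi_{0,k}$. This gives \eqref{e:P}, with $\psi_{0,k}(0)=b_k(0)$.

(3) This part is not needed for Theorem~\ref{t:main}. Pulling back $(n+1,q)$-forms by $F$ shows that $t^{d-1}\mu^*\cE\subset\cF$. Decomposing under the deck group, we get $\cF_W=\bigoplus_{j<d}t^j\cE_{(j)}$ with $s\cE_W\subset\cE_{(0)}\subset\dots\subset\cE_{(d-1)}=\cE_W$. Choose a basis of $\cE_W/s\cE_W$ adapted to this flag and lift it to a frame $\{e_i\}$. Then take $\epsilon_i=\min\{j:e_i\in\cE_{(j)}\}$. \qed

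\section{The singularity of analytic torsion}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:L2}\,(2),
$$
\ell_g(\cE^q)=\sum_W\frac{\chi_W(g)}{\dim W}\bigl(-\delta^q_W\log|s|^2+\log P^q_W\bigr).
$$
Substituting this into Corollary~\ref{c:Q} gives the first formula. A function in $\cB$ is a constant plus $O(|s|^\varepsilon)$ for some $\varepsilon>0$. Also $P^q_W=aL^{\varrho^q_W}(1+O(1/L))$ with $a>0$. This gives the second formula. For $g=1$, the number $\alpha(1)$ is a rational characteristic number, $\chi_W(1)=\dim W$, and the torsion is real. The last assertion follows.
\end{proof}

\begin{remark}\label{r:statement}
Theorem~\ref{t:main} is what the argument of \cite{Y26} yields. It differs from the printed statement in two places. First, the sum over $q,W$ in $\kappa_g$ has the sign of \cite[Sect.\,5.1]{Y26}, whereas the introduction there has the opposite sign.

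Second, \cite{Y26} writes constants in place of $\phi_g$ and $\psi^q_{0,k,W}$, although smooth functions are needed. With constants, $\log\tau_G(s)-\log\tau_G(-s)$ would be $o(|s|)$. The gradient of $\log\tau_G-\kappa_g\log|s|^2$ is $o(1/|s|)$. So in the coordinate $w$ defined by $s=w+w^2$, the corresponding difference would be $4\kappa_g\Rea w+o(|w|)$. Thus the version with constants fails in some coordinate whenever $\kappa_g\ne0$.
\end{remark}

\section{The leading coefficient}\label{s:lead}

\subsection{A local formula}
Let $X_T=X\times_ST$, a reduced hypersurface in $X\times T$, and let $\omega_{X_T}=K_{X/S}\otimes K_T$ be its dualizing sheaf. The subsheaf $\rho_*K_Y\subset\omega_{X_T}$ consists of the locally square integrable top forms on the smooth locus. It is therefore $G$-stable and independent of $Y$. The quotient $\mathcal Q=\omega_{X_T}/\rho_*K_Y$ is supported on $\Sigma\times\{0\}$. The question whether $\kappa_g$ is local is settled in \cite{Y26} only for trivial $G$. The next formula involves only $d$ and a neighborhood of $\Sigma$.

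\begin{proposition}\label{p:local}
For all $g\in G$,
$$
\kappa_g=\alpha(g)+\frac1d\sum_q(-1)^q\Tr\bigl(g\,|\,H^q(X_T,\mathcal Q\otimes\xi)\bigr).
$$
\end{proposition}

\begin{proof}
Tensor $0\to\rho_*K_Y\to\omega_{X_T}\to\mathcal Q\to0$ with $\xi$ and take direct images on $T$. By (C) and flat base change, the first arrow induces the maps $\cF^q\to\mu^*\cE^q$, as in \cite[Sect.\,3.2]{MT09}. These are injective. Hence $(\mu^*\cE^q/\cF^q)_0\cong H^q(X_T,\mathcal Q\otimes\xi)$ as $G$-modules.
\end{proof}

\begin{corollary}[{\cite[Th.\,0.3]{Y26}}]\label{c:isolated}
Suppose that $\Sigma$ is finite. Let $\mu_x$ and $\widetilde p_{g,x}$ be the Milnor number and the spectral genus \cite{EF26} of $\pi$ at $x$. Then
$$
\kappa_1=-\operatorname{rk}(\xi)\sum_{x\in\Sigma}\Bigl(\frac{\mu_x}{(n+2)!}-\widetilde p_{g,x}\Bigr).
$$
\end{corollary}

\begin{proof}
The bundle $\xi$ is trivial near $\Sigma$, so Proposition~\ref{p:local} shows that $\kappa_1$ is $\operatorname{rk}\xi$ times its value for $\xi=\cO$. That value is given by \eqref{e:serre} and the theorem of Eriksson and Freixas i Montplet \cite[Cor.\,3.2]{EF26}, by which $(-1)^n\log\tau(X_s,\cO)/\log|s|^2$ tends to the sum above.
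\end{proof}

\subsection{A formula by characteristic classes}
Let $G$ be trivial. As in \cite[Sect.\,7]{Y26}, take $f$ and $F^*\xi$ to extend to a projective family over a compact curve. Let $\alpha_f$ be the number $\alpha(1)$ of that family.

On a modification $Y^\natural$ of $Y$, the relative tangent bundles of $f$ and $\pi$ extend to subbundles $U'\subset TY$ and $U\subset F^*TX$, and $dF$ maps $U'$ to $U$. On a modification $\mathfrak M$ of $Y^\natural\times\mathbf P^1$, the graphs of $\zeta\,dF$, $\zeta\in\mathbf P^1$, extend to a subbundle $\mathcal U\subset(U'\oplus U)\otimes\cO_{\mathbf P^1}(1)$. Both modifications are chosen biholomorphic over $T^o$. Write $\operatorname{div}\zeta=M_0-M_\infty-\mathfrak D$, where $M_0$ and $M_\infty$ are the proper transforms of $Y^\natural\times\{0\}$ and $Y^\natural\times\{\infty\}$. With $\Td^\vee=\Td\cdot e^{-c_1}$, put
$$
\beta=\int_{\mathfrak D}\Td^\vee(\mathcal U)\ch(\xi).
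$$
This is the localized characteristic number of \cite[Th.\,0.2]{Y26}. The proof below follows the one given there, with Lemma~\ref{l:potential} supplying the asymptotics.

\begin{proposition}\label{p:char}
One has $d\,\kappa_1=\alpha_f-\beta$.
\end{proposition}

\begin{proof}
Take a frame of $\bigotimes_q(\det\cF^q)^{(-1)^q}$. Let $Q$ and $Q'$ be the logarithms of its squared Quillen norms for a K\"ahler metric on $Y$ and for $F^*\omega$, respectively. Corollary~\ref{c:Q}, applied to $f$ and to $\pi$, gives
$$
Q=\alpha_f\log|t|^2+O(1),\qquad Q'=d\,\kappa_1\log|t|^2+O(1).
$$
The Hermitian bundle $\mathcal U$ restricts to $U'$ on $M_0$ and to $U$ on $M_\infty$. By the anomaly formula \cite{BGS88}, $Q'-Q$ is the integral of $\Td^\vee(\mathcal U)\ch(\xi)\log|\zeta|^2$ over $Y_t\times\mathbf P^1$. So by the Poincar\'e--Lelong formula,
$$
dd^c(Q'-Q)=f_*\bigl((\Td^\vee(U')-\Td^\vee(U))\ch(\xi)\bigr)-\beta\,\delta_0 .
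$$
The form in the first term is smooth on $Y^\natural$. Lemma~\ref{l:potential} gives $Q'-Q=-\beta\log|t|^2+O(1)$.
\end{proof}

\begin{remark}
In \cite{Y26} the formula is printed with $+\beta$. The following case confirms the sign above. For $n=1$ and $\xi=\cO$, blowing up a smooth point of $Y_0$ changes each of $\alpha_f$ and $\beta$ by $-1/6$, and it does not change $\kappa_1$.
\end{remark}

\end{document}
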